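\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\bd}{\partial}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimal $S^1$-bundles in $\mathbb{S}^4$ from a Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without min-max theory, of T.~Wang's theorem on embedded minimal principal $S^1$-bundles in the round $4$-sphere, and we remove its restrictions on the genus. Over every closed orientable surface of positive genus, both the trivial bundle and the bundle of Euler number one occur, each in infinitely many non-congruent ways. Hence a principal $S^1$-bundle over a closed orientable surface embeds minimally in $\mb S^4$ if and only if it embeds smoothly. The construction reflects a Plateau disk in the orbit space of the suspended Hopf action and closes the resulting surface with two rotational caps.
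\end{abstract}

\maketitle

\section{Introduction}

The possible topologies of closed embedded minimal hypersurfaces in round spheres are understood only in low dimension. In $\mb S^3$, Lawson \cite{Lawson} realized every closed orientable surface, by solving the Plateau problem for a geodesic quadrilateral and reflecting the solution across its sides. In $\mb S^4$ the problem is open. Examples were once so scarce that Hsiang asked the following in 1993 (see \cite[Question 1.1]{Wang}).

\begin{question}[Hsiang]
Can one build closed embedded minimal hypersurfaces in $\mb S^4$ that are not diffeomorphic to $S^3$, $S^1\times S^2$, $T^3$ or $SO(3)/\mb Z_2^2$?
\end{question}

Kapouleas and Zou \cite{KZ} obtained connected sums of many copies of $S^1\times S^2$. New prime manifolds were found by T.~Wang \cite{Wang}, who used equivariant min-max theory to produce circle bundles over surfaces of high genus. We show here that Lawson's method, followed by one application of the contraction principle, produces such bundles over surfaces of every positive genus.

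\subsection{Main results}
As in \cite{WWZ,Wang}, the circle acts on $\mb S^4\subset\mb C^2\times\mb R$ by the \emph{suspended Hopf action}
\begin{equation}\label{eq:action}
e^{i\alpha}\cdot(z,t)=(e^{i\alpha}z,t).
\end{equation}
This action is free away from the two poles $(0,\pm1)$.

\begin{theorem}\label{thm:main}
Let $\mk g\ge1$ and $\mk e\in\{0,1\}$. There are infinitely many pairwise non-congruent closed embedded minimal hypersurfaces $\Gamma\subset\mb S^4$, invariant under \eqref{eq:action} and disjoint from the poles, such that
\begin{itemize}
\item[(i)] $\Gamma/S^1$ is a closed connected orientable surface of genus $\mk g$;
\item[(ii)] the principal $S^1$-bundle $\Gamma\to\Gamma/S^1$ is trivial if $\mk e=0$, and its Euler class generates $H^2(\Gamma/S^1;\mb Z)$ if $\mk e=1$.
\end{itemize}
\end{theorem}

\begin{remark}
The main theorem of \cite{Wang}, Theorem 1.2 there, follows by taking $(\mk g,\mk e)=(n-1,0)$ for even $n\ge 2$ and $(\mk g,\mk e)=(2n-2,1)$ for odd $n\ge3$. In the second case $n$ need no longer be large. We also recover \cite[Corollary 1.7]{Wang}, in every positive genus. We do not treat the Seifert fibered examples for weighted actions \cite[Theorem 1.5]{Wang}, nor metrics other than the round one.
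\end{remark}

\begin{corollary}\label{cor:main}
For a principal $S^1$-bundle over a closed connected orientable surface, the following are equivalent: it embeds minimally in $\mb S^4$; it embeds smoothly in $\mb S^4$; its Euler number is $0$ or $\pm1$.
\end{corollary}

The proof takes place in the space of free orbits, which is $\mb S^2\times\mb R$ with a weighted area. We first span a quadrilateral with one vertex at infinity by a minimal disk. Reflection gives an embedded surface $\Sigma$ of genus $\mk g$ with two cylindrical ends. This is Lawson's $\xi_{\mk g,1}$, placed so that it passes through both poles. Next we close each end with a rotational cap, at heights $\pm\ell$. The result can be corrected to a minimal surface up to a single scalar $\kappa(\ell)$. The cap oscillates about the cylinder, so $\kappa$ changes sign infinitely often, and each of its zeros gives a solution. The two values of $\mk e$ correspond to placing the caps on opposite sides or on the same side of the cylinder.

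The proof in \cite{Wang} rests on the min-max theory of \cite{WWZ}, on Ketover's regularity and genus bounds for equivariant sweepouts, and on the catenoid estimate. It then has to determine the topology of the min-max limit. None of this is needed here, and the topology is visible from the start. The classical results that we quote are stated in Section \ref{sec:tools}.

\subsection{Related constructions}
The reduction to an orbit space is due to Hsiang and Lawson \cite{HL}. With two-dimensional orbit spaces it gave Hsiang's minimal hyperspheres \cite{Hsiang} and the minimal $T^3$ of Carlotto and Schulz \cite{CS}. The idea that oscillation about the cone over the Clifford torus selects a discrete family of solutions comes from \cite{Hsiang}. Our cap is the quotient of a hypersurface in $\mb R^4$ studied by Alencar \cite{Alencar}. Carlotto \cite{Carlotto} used the same local model to desingularize the suspension of the Clifford torus in perturbed metrics on $\mb S^4$.

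Our study of the Jacobi fields of $\Sigma$ borrows two devices. Splitting by reflections and comparing with rotational Jacobi fields is the method of Kapouleas and Wiygul \cite{KW} for the Lawson surfaces. Following nodal domains across a fundamental piece is in the spirit of Choe and Soret \cite{ChoeSoret}. The cutoff argument in Lemma \ref{lem:liouville} is that of \cite{BCN}, and Section \ref{sec:gluing} is a standard Lyapunov--Schmidt reduction.

\section{The orbit space and its symmetries}

\subsection{The suspended Hopf action}
Away from the poles write $(z,t)=(\sech(\tau/2)\,\hat z,\tanh(\tau/2))$ with $\hat z\in\mb S^3$. Applying the Hopf map to $\hat z$ and keeping $\tau$ gives the orbit map
\[
\Pi:\mb S^4\setminus\{(0,\pm1)\}\to M:=\mb S^2\times\mb R .
\]
Let $g_M$ be the product metric, with $\mb S^2$ of radius one. The quotient metric is $\frac14\sech^2(\tau/2)\,g_M$, and the orbits have length $2\pi\sech(\tau/2)$. So for a surface $S\subset M$,
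\[
\operatorname{vol}\Pi^{-1}(S)=\frac\pi2\int_Se^{-f},\qquad f(\tau):=3\log\cosh(\tau/2).
\]
Note that $f''>0$, and that $f'=\frac32+O(e^{-\tau})$ as $\tau\to\infty$. Let $\nu$ be a unit normal of $S$ and put $\nu_\tau=\langle\nu,\bd_\tau\rangle$. By \cite{HL}, $\Pi^{-1}(S)$ is minimal if and only if
\[
H_f:=\Div_S\nu-f'\nu_\tau=0 .
\]
We then call $S$ \emph{$f$-minimal}. Equivalently, $S$ is minimal for the metric $e^{-f}g_M$.

For any $S$, the normal graph of a small function $v$ has
\begin{equation}\label{eq:expand}
H_f(v)=H_f(0)-\mc Lv+Q(v),
\end{equation}
where $Q$ is at least quadratic in $(v,\nabla v,\nabla^2v)$ and
\[
\mc L=\Delta_f+V,\qquad \Delta_f=e^{f}\Div_S(e^{-f}\nabla\,\cdot\,),\qquad V=|\mathrm{II}|^2+1-\nu_\tau^2+f''\nu_\tau^2>0 .
\]
On an $f$-minimal surface, solutions of $\mc L\phi=0$ are called \emph{Jacobi fields}. The stability form is $\mc Q(\zeta)=\int(|\nabla\zeta|^2-V\zeta^2)e^{-f}$, and $\Delta_f\tau=-f'$.

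We use two systems of coordinates on $\mb S^2$:
\[
(\cos\beta\cos\vt,\ \cos\beta\sin\vt,\ \sin\beta)=(\cos y\cos s,\ \sin y,\ \cos y\sin s).
\]
The rotation fields $\bd_\vt$ and $\bd_s$ give bounded Jacobi fields $J_\vt=\langle\bd_\vt,\nu\rangle$ and $J_s=\langle\bd_s,\nu\rangle$. We write $P$ for the point $\beta=\pi/2$, $\tau=0$.

\subsection{Finite symmetries}
From now on fix $n=\mk g+1\ge2$ and put $\gamma=\pi/(2n)$. In the coordinates $(\vt,\beta,\tau)$ consider the following isometries of $M$, all of which preserve $f$:
\[
r=(-\vt,\beta,\tau),\qquad a=(2\gamma-\vt,\beta,-\tau),\qquad b=(2\gamma-\vt,-\beta,\tau).
\]
They generate a group $G$ of order $8n$. The reflections $r$ and $ara$ generate a dihedral subgroup $D_n$, which contains the rotation $\vt\mapsto\vt+2\pi/n$. The two cases of Theorem \ref{thm:main} use the index two subgroups
\[
G_0=\langle D_n,ab\rangle,\qquad G_1=\langle D_n,a\rangle .
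\]
Define the cell
\[
\Omega=\{|\vt|\le\gamma,\ \beta\ge0,\ \tau\ge0\},
\]
and its edges
\[
\mathsf h=\Omega\cap\{\vt=\gamma,\ \tau=0\},\qquad \mathsf v=\Omega\cap\{\vt=\gamma,\ \beta=0\}.
\]
The maps $a$ and $b$ are the half-turns about $\mathsf h$ and $\mathsf v$. The stabilizer of $\Omega$ in $G$ is $\{1,r\}$. The $4n$ images of $\Omega$ are the closures of the components of $\{\tau\beta\cos n\vt>0\}$, so they meet only along edges. Our contour is
\[
\Lambda=\mathsf h\cup\mathsf v\cup r(\mathsf h\cup\mathsf v).
\]
It consists of two geodesic segments issuing from $P$, continued by two vertical rays.

\subsection{The cylinder and the cap}
The cylinder $Z=\{\beta=0\}$ is $f$-minimal. At large heights $f$ may be replaced by $f_\infty=\frac32\tau$, and for this weight the Jacobi operator of $Z$ is
\[
\mc L_Z=\bd_\tau^2+\bd_\vt^2-\tfrac32\bd_\tau+1 .
\]
Its solutions $e^{\lambda\tau+im\vt}$ have
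\begin{equation}\label{eq:roots}
\lambda=\tfrac34\pm\sqrt{m^2-\tfrac7{16}} .
\end{equation}
For $m=0$ the roots are $\mu:=\frac34+i\omega$ and $\bar\mu$, where $\omega=\sqrt7/4$. The solution $\re e^{\mu\tau}$ has compact nodal domains, so $Z$ is unstable.

\begin{lemma}\label{lem:cap}
There is a properly embedded, rotationally symmetric, $f_\infty$-minimal plane $\mc C\subset\{\tau\le0\}$ with tip $P$ which has the following properties.
\begin{itemize}
\item[(i)] For $\tau\ll0$, $\mc C$ is a graph $\beta=c(\tau)$, where $c=\re(Ae^{\mu\tau})+o(e^{3\tau/4})$ with $A\ne0$. This expansion may be differentiated.
\item[(ii)] A bounded $D_n$-invariant Jacobi field on $Z$ for the weight $f_\infty$ is zero. So is one on $\mc C$ that vanishes at $P$.
\end{itemize}
\end{lemma}

\begin{proof}
A profile curve, parametrized by arclength, generates an $f_\infty$-minimal surface when
\[
\dot\beta=-\cos\theta,\qquad\dot\tau=-\sin\theta,\qquad\dot\theta=\tfrac32\cos\theta-\tan\beta\sin\theta .
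\]
Then $E=\cos\beta\sin\theta$ satisfies $\dot E=\frac32\cos\beta\cos^2\theta$. Near the axis this reads
\[
\cos\beta\sin\theta=\tfrac32\int_\beta^{\pi/2}\cos\beta'\cos\theta\,d\beta' .
\]
The contraction principle gives a regular solution starting at $P$, with $\theta\sim\frac34(\frac\pi2-\beta)$.

Afterwards $E$ is positive and nondecreasing. Hence $(\beta,\theta)$ remains in a compact subset of $(-\frac\pi2,\frac\pi2)\times(0,\pi)$, and $\tau$ strictly decreases. The limit set of the orbit is invariant and lies in $\{\dot E=0\}$, so it is the point $(0,\frac\pi2)$. With $\tau$ as parameter, the linearization at this point is $\beta''-\frac32\beta'+\beta=0$. A nonconstant orbit tending to a focus is asymptotic to a nonzero orbit of the linearized system. This proves (i).

In \eqref{eq:roots}, $\re\lambda=0$ occurs only for $|m|=1$, and $D_n$-invariant functions do not contain this Fourier mode. This proves (ii) for $Z$.

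Now let $\phi$ be a bounded $D_n$-invariant Jacobi field on $\mc C$ with $\phi(P)=0$. It tends to zero at infinity, for otherwise its translates would subconverge to a nonzero bounded field on $Z$. Its Fourier coefficient $\phi_0$ is a regular radial solution vanishing at $P$, so $\phi_0=0$. To treat $|m|\ge2$, note that $\sin\theta\cos\vt$ is a Jacobi field, being $J_s$ up to sign. Therefore $q=\phi_m/\sin\theta$ satisfies an equation
\[
\ddot q+p\,\dot q=(m^2-1)\,q/\cos^2\beta .
\]
Since $q\to0$ both at $P$ and at infinity, the maximum principle gives $q=0$.
\end{proof}

\section{Classical results used in the proof}\label{sec:tools}

\begin{theorem}[Meeks--Yau {\cite[Theorem 1]{MY}}]\label{thm:MY}
Consider a compact polyhedral ball in a Riemannian $3$-manifold, with totally geodesic faces and dihedral angles less than $\pi$. A piecewise smooth Jordan curve in its boundary, not contained in one face, bounds a least-area disk in the ball. Every such disk is embedded, and its interior lies in the interior of the ball.
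\end{theorem}

We combine this with Schwarz reflection, as in \cite[\S\S3--4]{Lawson}. The conformally parametrized disk is smooth up to each open geodesic side \cite{HH}. If the side is fixed by an isometric half-turn, the disk extends across it by that half-turn. A harmonic map of finite energy extends smoothly across a puncture \cite{SU}, which takes care of the vertices.

\begin{theorem}[White {\cite[Theorem 1.1]{White}}]\label{thm:White}
Let $S_k$ be properly embedded minimal surfaces for smoothly convergent metrics on a $3$-manifold, with area and genus uniformly bounded on compact sets. A subsequence converges to a smooth properly embedded minimal surface. The convergence to each two-sided unstable component is smooth and of multiplicity one.
\end{theorem}

The next statement is the Fredholm alternative on manifolds with cylindrical ends, together with the asymptotic expansion of solutions, specialized to $\mc L$. The weights $e^{|\tau|/2}$ and $e^{|\tau|}$ in it are dual with respect to $e^{-f}$. The only roots \eqref{eq:roots} with real part in $[\frac12,1]$ are $\mu$ and $\bar\mu$.

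\begin{theorem}[Lockhart--McOwen \cite{LM}; see also {\cite[Chapter 5]{Melrose}}]\label{thm:LM}
Let $\Sigma\subset M$ be a properly embedded $f$-minimal surface. Suppose that for large $|\tau|$ it is the graph over $Z$ of a function that is $O(e^{-|\tau|})$ with all its derivatives. Let $\mc K$ be the space of Jacobi fields on $\Sigma$ that are $O(e^{|\tau|})$.
\begin{itemize}
\item[(i)] On each end, every $\phi\in\mc K$ equals $\re(Be^{\mu|\tau|})+O(e^{|\tau|/2})$ for some $B\in\mb C$. This expansion may be differentiated.
\item[(ii)] If $F$ is smooth and bounded, and $\int F\phi\,e^{-f}=0$ for all $\phi\in\mc K$, then $F=\mc L\xi$ for some $\xi=O(e^{|\tau|/2})$.
\end{itemize}
\end{theorem}

Finally, near any point a nonzero Jacobi field is asymptotic, in normal coordinates, to a nonzero homogeneous harmonic polynomial \cite{Bers}. In particular, Jacobi fields have the unique continuation property.

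\section{A Lawson-type surface with two ends}

\subsection{Construction}

\begin{proposition}\label{prop:Sigma}
There is a connected, properly embedded, $G$-invariant $f$-minimal surface $\Sigma\subset M$ with the following properties.
\begin{itemize}
\item[(i)] $\Sigma$ is the union of the $4n$ images of an $r$-invariant disk $\mc D\subset\Omega$ bounded by $\Lambda$. It has genus $n-1$ and two ends.
\item[(ii)] For large $|\tau|$, $\Sigma$ is a graph $\beta=u(\vt,\tau)$, and $u=O(e^{-|\tau|})$ with all its derivatives.
\item[(iii)] For one choice of $\nu$, we have $J_s\ge0$ on $\mc D$ and $J_\vt\ge0$ on $\mathsf h\cup\mathsf v$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The Plateau problem.}
For $R\ge2$ choose a smooth even function $f_R$ that is nondecreasing for $\tau\ge0$, equal to $f$ for $|\tau|\le R-1$, and constant near $|\tau|=R$. The faces of $\Omega_R=\Omega\cap\{\tau\le R\}$ are totally geodesic for $e^{-f_R}g_M$. Close up $\Lambda\cap\Omega_R$ with the edge $\Omega\cap\{\beta=0,\tau=R\}$, and call the resulting curve $\Lambda_R$. Let $\mc D_R$ be a least-area disk bounded by $\Lambda_R$ (Theorem \ref{thm:MY}). Comparison with the two faces $\{\tau=0\}$ and $\{\beta=0\}$ bounds its weighted area independently of $R$.

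The projection $(y,\tau)$ maps $\Lambda_R$ homeomorphically onto the boundary of the rectangle $[-\gamma,\gamma]\times[0,R]$. It maps the interior of $\Omega_R$ into the open rectangle. Let $\mc D_R'$ be any solution, possibly $\mc D_R$ itself. Let $\delta$ be the maximum of $s(q)-s(q')$ over all $q\in\mc D_R$ and $q'\in\mc D_R'$ with the same projection.

Suppose $\delta>0$, and rotate $\mc D_R'$ by the angle $\delta$ along $\bd_s$. It then meets $\mc D_R$ in a nonempty compact set of interior points, and a slightly larger rotation makes the two disks disjoint. By the strong maximum principle this compact set is also open in $\mc D_R$, which is absurd. So $\delta\le0$, and the same holds with the disks interchanged. Thus $\mc D_R$ is unique, hence $r$-invariant, and it is a graph $s=s(y,\tau)$ over the rectangle.

Choose $\nu$ so that $J_s\ge0$. Then $\nu$ points into the part of $\Omega_R\setminus\mc D_R$ adjacent to the faces $\{\vt=\pm\gamma\}$. Along $\mathsf h\cup\mathsf v$ the face $\{\vt=\gamma\}$ meets its neighbors at a right angle, and $\bd_\vt$ is an outward normal to it. Hence $J_\vt\ge0$ there.

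\smallskip
{\bf Step 2.} \emph{Reflection and passage to the limit.}
Each open side of $\Lambda$ lies in exactly two images of $\Omega$, and these are exchanged by the half-turn about that side. Around each vertex of $\Lambda$ the images form a single cycle. By Schwarz reflection, $G\cdot\mc D_R$ is therefore a branched $f$-minimal immersion in $\{|\tau|<R-1\}$. It is injective, so it has no branch points. Its genus does not depend on $R$.

By Theorem \ref{thm:White}, a subsequence converges as $R\to\infty$ to a properly embedded $f$-minimal surface $\Sigma$ with $\int_\Sigma e^{-f}<\infty$. Each component of $\Sigma$ is two-sided, because $M$ is simply connected. It is also unstable: since $V>0$, the form $\mc Q$ is negative on a cutoff of the constant $1$. So the convergence is smooth and of multiplicity one. Let $\mc D$ be the limit of the disks $\mc D_R$. Then $\Sigma=G\cdot\mc D$, and (iii) holds.

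\smallskip
{\bf Step 3.} \emph{The ends converge to $Z$.}
For $t>0$, test the equation $\Delta_f\tau=-f'$ on $\Sigma$ with the function that equals $0$ for $\tau\le0$ and $e^{f(\min(\tau,t))}-1$ for $\tau\ge0$. This is allowed because the weighted area is finite. Using $|\nabla\tau|^2=1-\nu_\tau^2$, we get
\[
\int_{\{0<\tau<t\}}f'\nu_\tau^2+(e^{f(t)}-1)\int_{\{\tau>t\}}f'e^{-f}=\int_{\{0<\tau<t\}}f'e^{-f}.
\]
The right side is bounded in $t$. Hence $\int_{\{\tau>1\}}\nu_\tau^2<\infty$, and the unweighted area of $\Sigma\cap\{t<\tau<t+1\}$ is bounded.

Now translate $\Sigma$ downward by amounts tending to infinity. By Theorem \ref{thm:White}, a subsequence converges to an embedded $f_\infty$-minimal surface with $\nu_\tau=0$. Such a surface is the product of one great circle with $\mb R$. It contains the vertical lines through $\mathsf v$ and $r\mathsf v$, so it is $Z$. As $Z$ is unstable, the convergence is smooth and of multiplicity one. Thus for $\tau\ge\tau_0$ the surface $\Sigma$ is a graph $\beta=u$, and $u\to0$ with all its derivatives. The lower end is the image of the upper one under $a$.

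Each $\mc D_R\cap\{\tau\le t\}$ is a graph over a rectangle, so $\mc D$ is a disk with one boundary point at infinity. After adding a point at each end, $\Sigma$ consists of $4n$ quadrilaterals, with $8n$ edges and $2n+4$ vertices. Its genus is therefore $n-1$, and (i) follows.

\smallskip
{\bf Step 4.} \emph{The rate of decay.}
Both $u$ and $0$ solve the graph equation. So $u$ solves a linear elliptic equation whose coefficients tend to those of $\mc L_Z$. It vanishes for $\vt=\pm\gamma$. Put $k=19/10$, so that $k\gamma<\pi/2$ and $k^2>7/2$. We have
\[
\mc L_Z(e^{-\tau}\cos k\vt)=(\tfrac72-k^2)\,e^{-\tau}\cos k\vt,\qquad \mc L_Z\cos k\vt=(1-k^2)\cos k\vt .
\]
After increasing $\tau_0$, both functions are positive strict supersolutions of the equation for $u$ on $\{|\vt|\le\gamma,\ \tau\ge\tau_0\}$. Choose $K$ with $|u|\le Ke^{-\tau}\cos k\vt$ at $\tau=\tau_0$. The maximum principle then gives $|u|\le(Ke^{-\tau}+\epsilon)\cos k\vt$ on this strip for every $\epsilon>0$. Symmetry and Schauder estimates yield (ii).
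\end{proof}

The normal $\nu$ is preserved by $r$ and reversed by the half-turns $a$ and $b$. On the upper end it is asymptotic to $\bd_\beta$.

\subsection{Jacobi fields}
The fixed arc $\mathsf m$ of $r$ in $\mc D$ runs from $P$ to infinity and cuts $\mc D$ in half. Let $\mc T$ be the closed half bounded by $\mathsf m$ and $\mathsf h\cup\mathsf v$. Let $W$ be the interior in $\Sigma$ of $\mc T\cup a\mc T\cup b\mc T\cup ab\mc T$.

\begin{lemma}\label{lem:liouville}
Let $J$ be a Jacobi field on $\Sigma$ that is positive on an open set $U$. Let $\phi=O(e^{3|\tau|/4})$ be a Jacobi field with a nodal domain $N\subset U$. Then $\phi$ is a multiple of $J$.
\end{lemma}

\begin{proof}
We may assume $\phi>0$ on $N$. For Lipschitz $\zeta$ with compact support in $U$ we have $\mc Q(\zeta)=\int J^2|\nabla(\zeta/J)|^2e^{-f}$. Let $\chi(\tau)$ equal $1$ for $|\tau|\le k$ and $0$ for $|\tau|\ge2k$, with $|\chi'|\le1/k$. Take $\zeta=\chi\,(\phi-\epsilon)^+1_N$ and let $\epsilon\to0$. Since $\phi^2e^{-f}$ is bounded, Fatou's lemma gives
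\[
\int_{N\cap\{|\tau|<k\}}J^2|\nabla(\phi/J)|^2e^{-f}\le\mc Q(\chi\phi1_N)=\int_N|\nabla\chi|^2\phi^2e^{-f}=O(1/k).
\]
So $\phi/J$ is constant on $N$, and unique continuation finishes the proof.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $J_s>0$ on the interior of $\mc D$, and $J_\vt>0$ on $W$.
\end{lemma}

\begin{proof}
On $\mc D$ the field $J_s$ is nonnegative, and it tends to $\cos\vt>0$ at infinity. The strong maximum principle gives the first claim.

The field $J_\vt$ is odd under $r$ and even under $a$ and $b$. It vanishes on $\mathsf m$ and is nonnegative on $\mathsf h\cup\mathsf v$. If it were negative somewhere in $\mc T$, it would have a nodal domain in the interior of $\mc D$. By Lemma \ref{lem:liouville} it would then be a nonzero multiple of $J_s$, which is false on $\mathsf m$. So $J_\vt\ge0$ on $W$. It is not identically zero, since otherwise $\Sigma$ would contain both $\{\tau=0\}$ and $Z$, which cross. Hence $J_\vt>0$ on $W$.
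\end{proof}

Now fix $\mk e\in\{0,1\}$. We call a function $\phi$ \emph{symmetric} if the normal field $\phi\nu$ is $G_{\mk e}$-invariant. This means that $\phi$ is $D_n$-invariant, and that $\phi\circ a=\phi\circ b$ if $\mk e=0$, while $\phi\circ a=-\phi$ if $\mk e=1$.

\begin{proposition}\label{prop:kernel}
The symmetric elements of $\mc K$ are the multiples of a single field $\psi$, and on the upper end
\[
\psi=\re(Be^{\mu\tau})+O(e^{\tau/2})\qquad\text{with }B\ne0 .
\]
In particular, $\Sigma$ has no nonzero bounded symmetric Jacobi field.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The dimension is at most one.}
A symmetric field splits into a $b$-even and a $b$-odd part, and both parts are symmetric. So let $\phi\in\mc K$ be nonzero, symmetric, and either even or odd under $b$. Then $|\phi|$ is $G$-invariant, and $\phi=O(e^{3|\tau|/4})$ by Theorem \ref{thm:LM}(i). We claim:
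\begin{equation}\label{eq:touch}
\text{every component of }\mc T\cap\{\phi\ne0\}\text{ meets both }\mathsf m\text{ and }\mathsf h\cup\mathsf v .
\end{equation}
If a component misses $\mathsf m$, its images under $\langle a,b\rangle$ contain a nodal domain lying in $W$. If it misses $\mathsf h\cup\mathsf v$, its images under $\langle r\rangle$ contain a nodal domain lying in the interior of $\mc D$. By Lemmas \ref{lem:liouville} and \ref{lem:positive}, $\phi$ is then a multiple of $J_\vt$ or of $J_s$. This is impossible, because $\phi$ is $D_n$-invariant while $J_\vt$ and $J_s$ have average zero over $D_n$. So \eqref{eq:touch} holds.

If $\phi$ were odd under $b$, it would also be odd under $a$. It would then vanish on $\mathsf h\cup\mathsf v$, contradicting \eqref{eq:touch}. Thus all symmetric elements of $\mc K$ are even under $b$, and they satisfy $\phi\circ a=(-1)^{\mk e}\phi$.

The plane $T_P\Sigma$ contains the directions of $\mathsf h$ and $r\mathsf h$, so it is horizontal. In polar coordinates $(\rho,\vt)$ on it, $\mc T$ is tangent to the sector $0\le\vt\le\gamma$. By symmetry, the leading term of $\phi$ at $P$ is a nonzero multiple of $\rho^{jn}\cos(jn\vt)$ with $j\equiv\mk e\pmod2$.

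Suppose the dimension is at least two. Then we can choose $\phi\ne0$ so that the term with $j=\mk e$ is absent, and hence $j\ge2$. In this case $\cos(jn\vt)$ takes both signs on $(0,\gamma)$. So $\phi(P)=0$, and two different components $N_\pm$ of $\mc T\cap\{\phi\ne0\}$ have $P$ in their closures. By \eqref{eq:touch}, each $N_\pm$ contains an arc crossing $\mc T$ from $\mathsf m$ to $\mathsf h\cup\mathsf v$. The two arcs are disjoint, and each separates $P$ from infinity. One of them, say the arc in $N_+$, therefore separates $P$ from the other. It then separates $P$ from all of $N_-$, a contradiction.

\smallskip
{\bf Step 2.} \emph{There is an element with $B\ne0$.}
Let $\psi_0$ be a smooth symmetric function equal to $\re e^{\mu\tau}$ on the upper end. Then $F=\mc L\psi_0$ is bounded, by Proposition \ref{prop:Sigma}(ii). Suppose that every symmetric $\phi\in\mc K$ has $B=0$. Green's formula then gives $\int F\phi\,e^{-f}=0$ for these $\phi$, since the boundary terms at height $R$ are $O(e^{-R/4})$. By averaging over $G_{\mk e}$, the same holds for all $\phi\in\mc K$. Theorem \ref{thm:LM}(ii) and another averaging give a symmetric $\xi=O(e^{|\tau|/2})$ with $\mc L\xi=F$. Now $\psi_0-\xi$ is a symmetric element of $\mc K$ with $B=1$, a contradiction.
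\end{proof}

\section{Embedded minimal principal \texorpdfstring{$S^1$}{S1}-bundles}\label{sec:gluing}

\subsection{Attaching the caps}
For large $\ell$ put
\[
T=\tfrac37\ell,\qquad \eta=e^{-3\ell/7},\qquad c_\ell(\tau)=c(\tau-\ell).
\]
With this choice, $u$ and $c_\ell$ are both $O(\eta)$, with all their derivatives, for $T\le\tau\le T+1$. Fix a smooth function $\sigma$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. Let $S_\ell$ be the $G_{\mk e}$-invariant surface whose part in $\{\tau\ge0\}$ consists of
\begin{itemize}
\item $\Sigma$, for $0\le\tau\le T$;
\item the graph $\beta=u+\sigma(\tau-T)(c_\ell-u)$, for $T\le\tau\le T+1$;
\item the cap $\mc C$ translated upward by $\ell$, for $\tau\ge T+1$.
\end{itemize}
This is a closed connected embedded surface of genus $n-1$. We denote its upper tip by $P_\ell$, and we extend $\nu$ and the notion of a symmetric function to it. The surfaces $S_\ell$ have uniformly bounded geometry and tubular neighborhoods of uniform width.

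Let $\|\cdot\|_k$ be the $C^{k,1/2}$ norm on $S_\ell$, computed on balls of a fixed radius. On the three pieces, $H_f$ is respectively $0$, $O(\eta)$, and $\pm(\frac32-f')\nu_\tau=O(e^{-T})$. Hence
\begin{equation}\label{eq:error}
\|H_f(0)\|_0\le C\eta .
\end{equation}
Here and below, $C$ is independent of $\ell$. Let $w$ be the product of $\psi$ with a fixed nonnegative $G$-invariant cutoff function on $\Sigma$, so that $\int w\psi\,e^{-f}>0$. For large $\ell$ we may regard $w$ as a function on $S_\ell$.

\begin{lemma}\label{lem:linear}
For large $\ell$ and every symmetric $F\in C^{0,1/2}(S_\ell)$, there are a unique symmetric $v$ with $v(P_\ell)=0$ and a unique $\kappa\in\mb R$ such that $\mc Lv+\kappa w=F$. Moreover, $\|v\|_2+|\kappa|\le C\|F\|_0$.
\end{lemma}

\begin{proof}
The map $(v,\kappa)\mapsto\mc Lv+\kappa w$ is Fredholm of index zero on these spaces, so it suffices to prove the estimate. If it fails, there are $\ell_k\to\infty$ and $(v_k,\kappa_k)$ with $\|v_k\|_2+|\kappa_k|=1$ and $\|\mc Lv_k+\kappa_kw\|_0\to0$.

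A subsequence converges on compact subsets of $\Sigma$ to a bounded symmetric solution of $\mc Lv+\kappa w=0$. Multiply by $\psi e^{-f}$ and integrate by parts. The boundary terms at height $R$ are $O(e^{-3R/4})$, so $\kappa=0$. Then $v=0$ by Proposition \ref{prop:kernel}.

By Schauder estimates, $\sup|v_k|$ stays bounded away from zero. By symmetry and the previous paragraph, it is attained at heights $\tau_k\to+\infty$. Pass to a subsequence. If $\ell_k-\tau_k\to\infty$, translation yields a nonzero bounded $D_n$-invariant Jacobi field on $Z$. If $\ell_k-\tau_k$ is bounded, it yields such a field on $\mc C$ that vanishes at $P$. Both contradict Lemma \ref{lem:cap}(ii).
\end{proof}

By \eqref{eq:expand}, the equation
\begin{equation}\label{eq:reduced}
H_f(v)=\kappa w
\end{equation}
is equivalent to $\mc Lv+\kappa w=H_f(0)+Q(v)$. For small $v,v'$ we have
\[
\|Q(v)-Q(v')\|_0\le C(\|v\|_2+\|v'\|_2)\|v-v'\|_2 .
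\]
So Lemma \ref{lem:linear}, the bound \eqref{eq:error} and the contraction principle give, for every large $\ell$, a unique small symmetric solution $(v_\ell,\kappa(\ell))$ of \eqref{eq:reduced} with $v_\ell(P_\ell)=0$. It depends continuously on $\ell$, and $\|v_\ell\|_2\le C\eta$. In particular, the normal graph $\widetilde S_\ell$ of $v_\ell$ is embedded and $G_{\mk e}$-invariant.

\begin{proposition}\label{prop:kappa}
As $\ell\to\infty$,
\[
\kappa(\ell)\int_\Sigma w\psi\,e^{-f}=-32\pi\omega\,e^{-3\ell/4}\Big(\im\big(\bar AB\,e^{i\omega\ell}\big)+o(1)\Big).
\]
\end{proposition}

\begin{proof}
Put $R=\ell/2$. Over $\Sigma'=\Sigma\cap\{|\tau|\le R\}$, the surface $\widetilde S_\ell$ is the normal graph of a symmetric function $U$. We have $U=v_\ell$ for $|\tau|\le T$, and $U=\sigma(\tau-T)c_\ell+O(\eta)$ in $C^2$ for $T\le\tau\le R$. Thus
\[
|U|+|\nabla U|+|\nabla^2U|\le C\big(\eta+e^{3(|\tau|-\ell)/4}\big)\qquad\text{on }\Sigma'.
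\]
Since $\eta=o(e^{-3\ell/8})$, at $\tau=R$ we also have, in $C^1$,
\[
U=\re\big(Ae^{\mu(\tau-\ell)}\big)+o(e^{-3\ell/8}).
\]

As $\Sigma$ is $f$-minimal, \eqref{eq:reduced} becomes $\kappa w=-\mc LU+Q(U)$ on $\Sigma'$. Multiply by $\psi e^{-f}$ and integrate. The quadratic term contributes at most
\[
C\int_0^R\big(\eta^2+e^{3(\tau-\ell)/2}\big)e^{-3\tau/4}\,d\tau\le C\big(e^{-6\ell/7}+e^{-9\ell/8}\big)=o(e^{-3\ell/4}).
\]
The linear term contributes $-\int_{\bd\Sigma'}(\psi\,\bd_nU-U\,\bd_n\psi)\,e^{-f}$, where $\bd_n$ is the outward conormal derivative. The two boundary circles give equal amounts by symmetry, and their length tends to $2\pi$. On the upper one, $e^{-f}=(8+o(1))e^{-3R/2}$. For $p=\re(Be^{\mu\tau})$ and $q=\re(A'e^{\mu\tau})$, a direct computation gives
\[
pq'-qp'=\omega\,e^{3\tau/2}\im(\bar A'B).
\]
Taking $A'=Ae^{-\mu\ell}$ yields the stated main term. The remaining boundary terms are $o(e^{3R/4}e^{-3\ell/8}e^{-3R/2})=o(e^{-3\ell/4})$.
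\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $AB\ne0$, Proposition \ref{prop:kappa} shows that the continuous function $\kappa$ changes sign infinitely often. So it vanishes along a sequence $\ell_j\to\infty$. For each such value, $S=\widetilde S_{\ell_j}$ is a closed connected embedded $f$-minimal surface of genus $n-1=\mk g$, and it is smooth by elliptic regularity. Hence $\Gamma_j=\Pi^{-1}(S)$ is a closed embedded minimal hypersurface, and it is a principal $S^1$-bundle over $S$.

This bundle is the pullback of the Hopf bundle under the projection $S\to\mb S^2$. Up to sign, its Euler number is the degree of that projection. The surface $S$ divides $M$ into two components.
\begin{itemize}
\item If $\mk e=0$, the symmetry $ab$ of $S$ exchanges the two ends of $M$ and preserves $\nu$. Both ends then lie in one component. So $S$ bounds a compact region, the degree is $0$, and the bundle is trivial.
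\item If $\mk e=1$, the symmetry $a$ of $S$ exchanges the two ends of $M$ and reverses $\nu$. The ends then lie in different components. So $S$ is homologous to $\pm\,\mb S^2\times\{0\}$, and the degree is $\pm1$.
\end{itemize}

Finally, $S$ passes through $P_{\ell_j}$, and its tangent plane there is horizontal by $D_n$-symmetry. The orbit over this point is a circle in $\Gamma_j$. Its curvature vector in $\mb S^4$ is normal to $\Gamma_j$ and has length $\sinh(\ell_j/2)$. Thus the maximal curvature of $\Gamma_j$ tends to infinity, and infinitely many of the $\Gamma_j$ are pairwise non-congruent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By a theorem of Hantzsche \cite{Hantzsche}, if a closed $3$-manifold embeds smoothly in $\mb S^4$, then the torsion subgroup of its first homology has the form $X\oplus X$. For a bundle with Euler number $d\ne0$, this subgroup is cyclic of order $|d|$. So a smooth embedding forces $|d|\le1$. Conversely, the bundles with $|d|\le1$ embed minimally by Theorem \ref{thm:main} when the genus is positive. In genus zero they are realized by the equator and by the Clifford hypersurface $S^1\times S^2$.
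\end{proof}

\end{document}
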